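\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,mathtools,tikz-cd}
\usepackage[a4paper,margin=2.5cm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\Ht}{\widetilde{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\obS}{\overline{\mathbf{S}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\quinv}{quinv}
\DeclareMathOperator{\refinv}{refinv}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\br}{br}
\DeclareMathOperator{\bcomp}{boxcomp}
\DeclareMathOperator{\rsort}{rsort}
\DeclareMathOperator{\dsplice}{dsplice}
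\DeclareMathOperator{\POP}{POP}
\DeclareMathOperator{\Tab}{Tab}

\begin{document}
\title[]{Modified Macdonald polynomials:\\ overlaid patterns and branching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bhattacharya, Ratheesh and Viswanath matched column strict fillings with partition overlaid patterns by bijections that respect weights, projection and branching. Their theorem concerns the $q$-Whittaker polynomial, which is one coefficient of the modified Macdonald polynomial. We extend it to all fillings, and hence to all coefficients. The extension uses fillings with holes, a delete-and-splice operation on them, and patterns that carry three partitions at each node. For both the {\em inv} and the {\em quinv} model we obtain a finite branching rule whose coefficients are products of $q$-binomials and powers of $q$. We also show that no such rule exists if only partition shapes are allowed.
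\end{abstract}
\maketitle

\section{Introduction}
Write $X_n=(x_1,\dots,x_n)$. The modified Macdonald polynomial $\Ht_\lambda(X_n;q,t)$ counts the fillings of the Young diagram of $\lambda$ by two statistics. One is {\em maj}. The other may be taken to be {\em inv}, after Haglund, Haiman and Loehr \cite{HHL}, or {\em quinv}, after Ayyer, Mandelshtam and Martin \cite{AMM}. The fillings of largest maj are the column strict ones, and they account for the $q$-Whittaker polynomial $W_\lambda(X_n;q)$.

This polynomial has a second description, through the branching rule
\begin{equation}\label{eq:wbranch}
W_\lambda(X_n;q)=\sum_{\mu\prec\lambda}\ \prod_i\qbinom{\lambda_i-\lambda_{i+1}}{\lambda_i-\mu_i}\,W_\mu(X_{n-1};q)\,x_n^{|\lambda|-|\mu|}.
\end{equation}
Iteration gives the fermionic formula, a sum over Gelfand-Tsetlin patterns. Expanding each $q$-binomial as a sum over partitions in a box gives the {\em partition overlaid patterns} of \cite{RRV}, which index the Chari-Loktev bases of local Weyl modules \cite{CL}.

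Bhattacharya, Ratheesh and Viswanath \cite[Theorem 2]{BRV} connected the two descriptions. They constructed weight-preserving bijections $\psi_{\inv}$ and $\psi_{\quinv}$ from column strict fillings to partition overlaid patterns. Under these bijections, sorting the rows of a filling corresponds to forgetting the overlay, and an operation called {\em delete-and-splice} corresponds to removing the last row of the pattern. The two bijections differ by box complementation.

Less is known for the other powers of $t$. Garbali and Wheeler \cite{GW} derived a positive fermionic formula for $\Ht_\lambda$ from a lattice model on a cylinder. It needs on the order of $n^2$ summation indices for each pair of adjacent rows in each maximal rectangle of $\lambda$. Jin and Lin proved this formula and three companions combinatorially \cite{JL2}. They also showed that inv and quinv are equidistributed when maj and the row contents are fixed \cite{JL1}. Garbali \cite{Gar} recently shortened the factor attached to a pair of rows to a sum of products of about $2n$ binomials, after a reparametrization that depends on the contents of the two rows. He points out that the trace in the lattice construction has so far kept it from explaining branching rules. Basu and Bhattacharya \cite{BB} obtain statistics from branching, but only for the highest and lowest powers of $t$.

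We extend the theorem of \cite{BRV}, including its branching property, to all fillings. The obstacle is that the largest letter may now sit in the middle of a column, so that deleting it leaves a hole. We therefore work with {\em punctured fillings}. Their shapes record three integers per row, whatever the value of $n$. We define delete-and-splice for punctured fillings and prove that each of its fibres is a product of sets of partitions in boxes. This yields our main theorem (Theorem~\ref{thm:main}), which reduces to that of \cite{BRV} on column strict fillings.

Both formulas for $\Ht_\lambda$ fit into this setting (Theorem~\ref{thm:mac}). Hence $\Ht_\lambda$ is a positive sum of members of a family of symmetric polynomials that is closed under a finite, positive branching rule extending \eqref{eq:wbranch} (Corollary~\ref{cor:branch}). To our knowledge this rule is new. The resulting fermionic formula has a number of summation indices linear in $n$.

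Two ingredients are borrowed. Our elementary splice is the flip of Loehr and Niese \cite{LN}, in the form used in \cite{AMM}, adapted to holes. The device of scanning the alphabet while counting two kinds of unfinished pairs is familiar from the work of Foata and Zeilberger on Denert's statistic \cite{FZ}. For related recursions in $q$-rook theory, see Haglund \cite{Hag}.

Section~\ref{sec:mac} fixes notation. Sections~\ref{sec:pop} and \ref{sec:fill} define projection and branching for patterns and for fillings. The results are stated in section~\ref{sec:main} and proved in sections~\ref{sec:fibres} and \ref{sec:proofs}. Section~\ref{sec:limits} shows that two features of the column strict theorem cannot be kept.

\section{Fillings and the modified Macdonald polynomial}\label{sec:mac}
\subsection{} We draw diagrams in the English convention, with the cell $(i,p)$ in row $i$ and column $p$. Let $\F(\lambda)$ be the set of fillings of $\lambda$ by {\em letters} from $[n]=\{1,\dots,n\}$, and let $x^F=\prod x_{F(i,p)}$. We put $F(0,p)=0$, and $F(i,p)=\infty$ for $i>\lambda'_p$.

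A cell $(i,p)$ is a {\em non-descent} if $F(i,p)\geq F(i+1,p)$. Thus $F$ is column strict exactly when it has no non-descents. With $n(\lambda)=\sum_p\binom{\lambda'_p}{2}$, we have
\begin{equation}\label{eq:maj}
\maj(F)=n(\lambda)-\sum_{(i,p)\text{ non-descent}}(\lambda'_p-i).
\end{equation}

\subsection{} For elements $w,z,y$ of a totally ordered set, let
\begin{equation}\label{eq:Q}
Q(w,z,y)=\one(w<z)+\one(z<y)-\one(w<y).
\end{equation}
If $w<y$, this is the indicator of $w<z<y$. Otherwise it is the indicator of ``$z>w$ or $z<y$''. So $Q$ takes only the values $0$ and $1$. Define
\begin{align*}
\inv(F)&=\sum_i\sum_{p<p'\leq\lambda_i}Q\big(F(i-1,p),F(i,p'),F(i,p)\big),\\
\quinv(F)&=\sum_i\sum_{p<p'\leq\lambda_i}Q\big(F(i,p),F(i,p'),F(i+1,p)\big),\\
\refinv(F)&=\sum_i\sum_{p'<p\leq\lambda_i}Q\big(F(i,p),F(i,p'),F(i+1,p)\big).
\end{align*}
Expanding $Q$ recovers the definitions of inv and quinv by attacking pairs in \cite[\S2]{BRV}. On column strict fillings, refinv equals inv \cite[\S8]{BRV}. The theorems of \cite{HHL} and \cite{AMM} state that
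\begin{equation}\label{eq:hhl}
\Ht_\lambda(X_n;q,t)=\sum_{F\in\F(\lambda)}x^Fq^{v(F)}t^{\maj(F)}\qquad(v=\inv\text{ or }\quinv).
\end{equation}

\section{Partition overlaid patterns}\label{sec:pop}
\subsection{Shapes and interlacing}
\begin{definition}
A {\em shape} is a triple $\bs=(\nu,u,d)$ of finitely supported sequences of nonnegative integers such that, for all $i\geq1$,
\[
d_i\leq\nu_{i+1},\qquad b_i:=d_i-u_i\geq0,\qquad a_i:=\nu_i+b_i-\nu_{i+1}\geq0 .
\]
Given a second shape $\bar\bs=(\bar\nu,\bar u,\bar d)$, put
\begin{equation}\label{eq:five}
\begin{gathered}
\alpha_i=u_i-\bar u_i,\qquad \beta_i=d_i-\bar d_i,\\
e_i=\nu_i-\bar\nu_i-\alpha_i,\qquad f_i=\nu_{i+1}-\bar\nu_{i+1}-\beta_i,\qquad g_i=a_i-e_i .
\end{gathered}
\end{equation}
We write $\bar\bs\prec\bs$ if all the numbers in \eqref{eq:five} are nonnegative.
\end{definition}
In the next section $\nu_i$, $b_i$ and $d_i$ will count the letters, holes and non-descents in row $i$. Direct substitution gives
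\begin{equation}\label{eq:ids}
\bar a_i=f_i+g_i,\qquad \bar b_i+\beta_i=b_i+\alpha_i,\qquad \bar\nu_i-\nu_{i+1}+d_i=\bar u_i+g_i .
\end{equation}
The shapes with $u=d=0$ are the partitions. For these, $\prec$ is the usual interlacing relation.

A {\em multishape} is a tuple $\bS=(\bs^{(1)},\dots,\bs^{(r)})$ of shapes, called its {\em blocks}. A superscript $(j)$ refers to block $j$, and $|\bS|=\sum_{i,j}\nu_i^{(j)}$. We write $\obS\prec\bS$ if the relation holds in every block. In that case we define the nonnegative integer
\begin{equation}\label{eq:c}
\begin{split}
c(\bS,\obS)={}&\sum_j\sum_i\big((\beta_i+e_i)\bar u_i+\beta_ig_i\big)^{(j)}\\
&+\sum_{j<j'}\sum_i\Big((\bar u_i+g_i)^{(j)}(\nu_i-\bar\nu_i)^{(j')}+\beta_i^{(j)}\bar\nu_i^{(j')}\Big).
\end{split}
\end{equation}

\subsection{Overlays} A partition {\em in the box} $k\times m$ has $k$ parts, each between $0$ and $m$. Such partitions correspond bijectively to words with $k$ symbols of a first kind and $m$ of a second: for each symbol of the first kind, count the symbols of the second kind to its left.

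An {\em overlay} for $\obS\prec\bS$ assigns to each block $j$ and row $i$ three partitions, in the boxes
\begin{equation}\label{eq:boxes}
e_i\times g_i,\qquad f_i\times\beta_i,\qquad b_i\times\alpha_i
\end{equation}
of that block. Its size is the sum of the sizes of these partitions. The generating function of overlays by size, multiplied by $q^{c(\bS,\obS)}$, is
\[
\wt_q(\bS,\obS)=q^{c(\bS,\obS)}\prod_j\prod_i\left(\qbinom{e_i+g_i}{e_i}\qbinom{f_i+\beta_i}{\beta_i}\qbinom{b_i+\alpha_i}{\alpha_i}\right)^{(j)} .
\]

\begin{definition}
A {\em pattern} of multishape $\bS$ is a chain $T=(\bS^0\prec\bS^1\prec\dots\prec\bS^n)$ with $\bS^0=0$ and $\bS^n=\bS$. A {\em partition overlaid pattern} is a pair $(T,\Lambda)$, where $\Lambda$ consists of an overlay for each step of $T$. The set of these is $\POP_n(\bS)$. We let $|\Lambda|$ be the total size of the overlays, and put
\[
x^T=\prod_kx_k^{|\bS^k|-|\bS^{k-1}|},\qquad c(T)=\sum_kc(\bS^k,\bS^{k-1}).
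\]
\end{definition}
If $\bS$ is the single block $(\lambda,0,0)$, then $T$ is a Gelfand-Tsetlin pattern, $c(T)=0$, and only the first box in \eqref{eq:boxes} can have positive area. We recover the objects of \cite{RRV,BRV}.

\subsection{Projection, branching and box complementation} Let $\Tab_n(\bS)$ be the set of arrays that have, in row $i$ of block $j$, a weakly increasing word in $[n]$ of length $\nu_i^{(j)}$. The {\em projection} $\pr(T,\Lambda)$ is the array in which the number of letters $\leq k$ in each row is the corresponding entry $\nu_i^{(j)}$ of $\bS^k$. The {\em branching map} $\br$ removes the last step of $T$ together with its overlay. Finally $\bcomp(T,\Lambda)=(T,\Lambda^c)$, where $\Lambda^c$ is obtained by complementing each partition in its box.

\section{Projection and branching for punctured fillings}\label{sec:fill}
\subsection{Punctured fillings} Introduce a symbol $*$, called a {\em hole}, with $1<\dots<n<*<\infty$.

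\begin{definition}
A {\em punctured filling} of shape $\bs$ is a sequence of words, its rows, in which row $i$ has $\nu_i$ letters and $b_i$ holes. The {\em floor} of row $i$ is row $i+1$ with its holes erased, followed by $a_i$ copies of $\infty$. A row $w$ and its floor $y$ have equal length, and we say that $w_p$ lies over $y_p$. We require that
\begin{enumerate}
\item no hole lies over $\infty$, and
\item row $i$ has exactly $d_i$ {\em non-descents}, that is, positions $p$ with $w_p\geq y_p$.
\end{enumerate}
For a multishape $\bS$, let $\F_n(\bS)$ be the set of tuples $F=(F^{(1)},\dots,F^{(r)})$ of punctured fillings of shapes $\bs^{(1)},\dots,\bs^{(r)}$.
\end{definition}
Every hole gives a non-descent, so $u_i$ counts the non-descents that have a letter on top. The punctured fillings of shape $(\lambda,d,d)$ are the ordinary fillings of $\lambda$ with $d_i$ non-descents in row $i$.

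For a row $w$ over a floor $y$, and a letter $z$, put
\[
\quinv(w,y)=\sum_{p<p'}Q(w_p,w_{p'},y_p),\qquad R(w,y;z)=\sum_pQ(w_p,z,y_p).
\]
For $F\in\F_n(\bS)$, let $\quinv(F)$ be the sum of $\quinv(w,y)$ over all rows of all blocks, plus the {\em cross term}
\begin{equation}\label{eq:cross}
\sum_{j<j'}\sum_i\sum_zR(w,y;z).
\end{equation}
Here $(w,y)$ is row $i$ of $F^{(j)}$ with its floor, and $z$ runs over the letters of row $i$ of $F^{(j')}$, with multiplicity. If an ordinary filling is cut into blocks of consecutive columns, this is its usual quinv. By \eqref{eq:Q}, for row $i$ of any block,
\begin{equation}\label{eq:R}
R(w,y;z)=\#\{\text{letters}<z\text{ in row }i\}-\#\{\text{letters}\leq z\text{ in row }i+1\}+d_i .
\end{equation}

The monomial $x^F$ records the letters of $F$. The {\em rowsort} map $\rsort:\F_n(\bS)\to\Tab_n(\bS)$ erases the holes and sorts each row.

\subsection{The elementary splice} Consider rows $1,\dots,i$ of one block. We allow the letters in the floor $y$ of row $i$ to have been rearranged among themselves. Suppose that $y_p$ and $y_{p+1}$ are letters, and let
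\[
I=\{z:\min(y_p,y_{p+1})\leq z<\max(y_p,y_{p+1})\}.
\]
The {\em elementary splice} $\mathbb S_p$ acts as follows.
\begin{enumerate}
\item Transpose $y_p$ and $y_{p+1}$.
\item If exactly one of the entries $w_p,w_{p+1}$ of row $i$ lies in $I$, transpose them as well. Otherwise stop.
\item If these two entries are both letters and $i>1$, then two adjacent letters in the floor of row $i-1$ have just been transposed. Repeat from step 2 for that row and that pair of positions. Otherwise stop.
\end{enumerate}

\begin{lemma}\label{lem:splice}
The elementary splice is an involution. In each of the rows $1,\dots,i$ it keeps the holes over letters, and it preserves the multiset of entries, the number of non-descents and $\quinv(w,y)$.
\end{lemma}
\begin{proof}
The test in step 2 is symmetric in the two positions, so $\mathbb S_p$ is an involution. Only positions over letters are involved, so holes stay over letters. Transposing a letter with a hole does not alter the next floor. It therefore suffices to examine one row.

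Write $w,w'$ for the two entries and $y,y'$ for the letters under them. The function $\delta(z)=\one(z<y)-\one(z<y')$ vanishes outside $I$, and on $I$ it is a constant equal to $1$ or $-1$. Moreover
\[
Q(w,w',y)-Q(w,w',y')=\delta(w')-\delta(w).
\]
Suppose that both or neither of $w,w'$ lie in $I$. The splice changes the number of non-descents by $\delta(w)-\delta(w')=0$, and $Q(w,w',y)=Q(w,w',y')$.

Otherwise the pairs $(w,y)$ and $(w',y')$ change places, so the number of non-descents is again unchanged. Now $Q(w,w',y)\neq Q(w,w',y')$ and $w\neq w'$. Hence
\[
Q(w,w',y)=1-Q(w,w',y')=Q(w',w,y').
\]
In both cases the term of quinv belonging to the two positions is preserved.

The terms that pair them with an earlier position depend only on $\{w,w'\}$. By \eqref{eq:Q}, the sum of the two terms that pair them with a later position depends only on $\{w,w'\}$, $\{y,y'\}$ and the number of non-descents. So these terms are preserved too.
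\end{proof}

\subsection{Branching: delete-and-splice} Call the letters below $n$ {\em small}, and call $n$ and $*$ {\em large}. A floor is {\em straight} if its small letters precede its letters $n$.

\begin{definition}\label{def:dsplice}
For $F\in\F_n(\bS)$, we obtain $\dsplice(F)$ by treating each block as follows.

{\em Splice.} Take the rows from the bottom to the top. At stage $i$, form the floor of row $i$ from the current row $i+1$. While this floor has an $n$ followed immediately by a small letter, apply the elementary splice at such a pair. Row $i+1$ itself is left as it is.

{\em Delete.} Every row now lies over a straight floor. Divide it into zones $A$, $B$, $C$, lying over the small letters, over $n$ and over $\infty$ respectively. Replace each $n$ in zone $A$ by a hole, and remove all large entries from zones $B$ and $C$.
\end{definition}

\begin{proposition}\label{prop:welldef}
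The result does not depend on the order of the splices within a stage. It belongs to $\F_{n-1}(\obS)$ for some $\obS\prec\bS$. The numbers \eqref{eq:five} describe row $i$ just before the deletion:
\begin{enumerate}
\item zone $C$ has $e_i$ letters $n$ and $g_i$ small letters;
\item zone $B$ has $f_i$ small letters and $\beta_i$ large entries;
\item zones $A$ and $B$ together have $b_i$ holes and $\alpha_i$ letters $n$.
\end{enumerate}
\end{proposition}
\begin{proof}
Two splices that are available at the same moment occupy disjoint pairs of positions, and each leaves the other available. In row $i$ they commute. Neither changes the number of holes to the left of the other pair. So the transpositions they induce in the next floor, if any, are again disjoint and do not depend on the order. By induction on the row, the two splices commute. A stage terminates, so the diamond lemma gives the first claim.

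After the deletion, the letters of row $i+1$ are its small letters in their previous order. They form the floor of zone $A$. Thus the new row $i$ has zone $A$ over the same letters as before, followed by small letters over $\infty$. The result is therefore a punctured filling.

Every large entry of zones $A$ and $B$ is a non-descent, and no other entry of zones $B$ and $C$ is one. So $u_i$ drops by the number of letters $n$ in zones $A$ and $B$, and $d_i$ drops by the number of large entries in zone $B$. The remaining counts follow, since row $i$ has $\nu_i-\bar\nu_i$ letters $n$, zone $B$ has length $\nu_{i+1}-\bar\nu_{i+1}$, and zone $C$ has length $a_i$. In particular all the numbers \eqref{eq:five} are nonnegative.
\end{proof}

Each item of Proposition~\ref{prop:welldef} describes a word in two kinds of symbols. Taking the kind named first as the first kind, we obtain three partitions $\pi_1,\pi_2,\pi_3$ in the boxes \eqref{eq:boxes}. Over all rows and blocks they form an overlay for $\obS\prec\bS$, which we denote by $\pi(F)$.

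\begin{example}
Let $n=4$, and let $F$ be the single block with rows $43142$ and $2434$. Here $u_1=d_1=2$. One splice is needed, at $p=2$, with $I=\{3\}$. The first row and its floor change as follows, the bars separating the zones:
\[
\begin{array}{ccccc}4&3&1&4&2\\2&4&3&4&\infty\end{array}
\ \longrightarrow\
\begin{array}{cc|cc|c}4&1&3&4&2\\2&3&4&4&\infty\end{array}
\ \longrightarrow\
\begin{array}{cccc}{*}&1&3&2\\2&3&\infty&\infty\end{array}.
\]
So $\dsplice(F)$ has rows ${*}132$ and $23$. In row 1 we have $(\alpha,\beta,e,f,g)=(2,1,0,1,1)$ and $\bar u=0$, which gives $c=1$. The only partition of positive size is $\pi_1=(2,1)$, from row 2. The values of quinv before and after are $7$ and $3$, and $7=3+c+|\pi_1|$.
\end{example}

\section{The main results}\label{sec:main}
\begin{thm}\label{thm:main}
For every $n\geq1$ and every multishape $\bS$ there is a bijection $\psi:\F_n(\bS)\to\POP_n(\bS)$ with the following properties.

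\medskip\noindent
1. If $\psi(F)=(T,\Lambda)$, then $x^F=x^T$ and $\quinv(F)=c(T)+|\Lambda|$.

\medskip\noindent
2. Both of these diagrams commute:
\[
\text{\rm(A)}\quad
\begin{tikzcd}[column sep=small]
\F_n(\bS)\arrow[rr,"\psi"]\arrow[dr,"\rsort"']&&\POP_n(\bS)\arrow[dl,"\pr"]\\
&\Tab_n(\bS)
\end{tikzcd}
\]
\[
\text{\rm(B)}\quad
\begin{tikzcd}[column sep=large]
\F_n(\bS)\arrow[r,"\psi"]\arrow[d,"\dsplice"']&\POP_n(\bS)\arrow[d,"\br"]\\
\displaystyle\bigsqcup_{\obS\prec\bS}\F_{n-1}(\obS)\arrow[r,"\psi"']&\displaystyle\bigsqcup_{\obS\prec\bS}\POP_{n-1}(\obS)
\end{tikzcd}
\]

\medskip\noindent
3. Let $\bS$ be the single block $(\lambda,d,d)$. Then $\refinv(F)=c^*(T)+|\Lambda^c|$, where $c^*(T)$ depends only on $T$. If $d=0$, then $c(T)=c^*(T)=0$, and $\dsplice$, $\psi$ and $\bcomp\circ\,\psi$ are the maps $\dsplice$, $\psi_{\quinv}$ and $\psi_{\inv}$ of \cite{BRV}.
\end{thm}

To keep track of maj, we use one block for each column length. Let $h_1>\dots>h_r$ be the distinct column lengths of $\lambda$, with multiplicities $m_1,\dots,m_r$, and put $o_j=h_1-h_j$. We attach two tuples of punctured fillings to $F\in\F(\lambda)$.
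\begin{itemize}
\item $F_{\quinv}$ is $F$ cut into its $r$ maximal rectangles.
\item $F_{\inv}$ is obtained from $F_{\quinv}$ by replacing each letter $k$ with $n+1-k$ and moving each row $i$ to row $h_1+1-i$. If $o_j>0$, row $o_j$ of block $j$ is then filled with $m_j$ holes.
\end{itemize}
The corresponding sets $\mathcal S_v(\lambda)$ of multishapes are as follows. Entries that are not mentioned are zero.

In $\mathcal S_{\quinv}(\lambda)$, block $j$ has $\nu_i=m_j$ for $i\leq h_j$, and $u_i=d_i\in\{0,\dots,m_j\}$ for $i<h_j$. In $\mathcal S_{\inv}(\lambda)$, block $j$ has $\nu_i=m_j$ for $o_j<i\leq h_1$, and $u_i=d_i\in\{0,\dots,m_j\}$ for $o_j<i<h_1$; also $d_{o_j}=m_j$ if $o_j>0$. Put
\[
\maj_{\quinv}(\bS)=n(\lambda)-\sum_{i,j}(h_j-i)\,u_i^{(j)},\qquad
\maj_{\inv}(\bS)=n(\lambda)-\sum_{i,j}(i-o_j)\,u_i^{(j)} .
\]

\begin{thm}\label{thm:mac}
Let $\lambda$ be any partition and let $v=\inv$ or $\quinv$. The map $F\mapsto\psi(F_v)$ is a bijection
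\[
\F(\lambda)\longrightarrow\bigsqcup_{\bS\in\mathcal S_v(\lambda)}\POP_n(\bS).
\]
If $F$ is sent to $(T,\Lambda)\in\POP_n(\bS)$, then
\[
v(F)=c(T)+|\Lambda|,\qquad\maj(F)=\maj_v(\bS),\qquad x^F=x^T,
\]
where for $v=\inv$ the last equality holds after reversing the order of the variables.
\end{thm}

For a multishape $\bS$, let $H_\bS(X_n;q)=\sum_{F\in\F_n(\bS)}x^Fq^{\quinv(F)}$.

\begin{corollary}\label{cor:branch}
For every multishape $\bS$,
\begin{equation}\label{eq:branch}
H_\bS(X_n;q)=\sum_{\obS\prec\bS}\wt_q(\bS,\obS)\,H_{\obS}(X_{n-1};q)\,x_n^{|\bS|-|\obS|}.
\end{equation}
For every partition $\lambda$, and $v=\inv$ or $\quinv$,
\begin{equation}\label{eq:ferm}
\begin{split}
\Ht_\lambda(X_n;q,t)&=\sum_{\bS\in\mathcal S_v(\lambda)}t^{\maj_v(\bS)}H_\bS(X_n;q)\\
&=\sum_{\bS\in\mathcal S_v(\lambda)}t^{\maj_v(\bS)}\sum_Tx^T\prod_{k=1}^n\wt_q(\bS^k,\bS^{k-1}),
\end{split}
\end{equation}
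where $T$ runs over the patterns of multishape $\bS$. All these sums are finite.
\end{corollary}
\begin{proof}
Equation \eqref{eq:branch} follows from part 1 of Theorem~\ref{thm:main}, on separating the last step of each pattern. Equation \eqref{eq:ferm} follows from Theorem~\ref{thm:mac} and \eqref{eq:hhl}, since $\Ht_\lambda$ is symmetric. The sums are finite because $\obS\prec\bS$ bounds each entry of $\obS$ by the corresponding entry of $\bS$.
\end{proof}

For the single block $(\lambda,0,0)$, equation \eqref{eq:branch} is \eqref{eq:wbranch}. As in that case, the branching stays within symmetric polynomials.

\begin{proposition}\label{prop:sym}
Each $H_\bS(X_n;q)$ is a sum of LLT polynomials multiplied by powers of $q$. In particular it is symmetric in $x_1,\dots,x_n$.
\end{proposition}

\begin{example}
Let $\lambda=(2,2)$, $n=2$ and $v=\quinv$. There is one block, and four patterns have $x^T=x_1^2x_2^2$:
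\[
\begin{array}{c|cccc}
d_1\text{ in }\bS^2&0&1&2&2\\
(\nu;u_1,d_1)\text{ in }\bS^1&((2,0);0,0)&((1,1);0,1)&((1,1);1,1)&((0,2);0,2)\\ \hline
\text{contribution to \eqref{eq:ferm}}&t^2&t(1+q)&q(1+q)&1
\end{array}
\]
The total, $1+q+q^2+t+qt+t^2$, is the coefficient of $x_1^2x_2^2$ in $\Ht_{(2,2)}$.
\end{example}

\section{The fibres of delete-and-splice}\label{sec:fibres}
The main theorem rests on the following statement.

\begin{proposition}\label{prop:key}
The map $F\mapsto(\dsplice(F),\pi(F))$ is a bijection from $\F_n(\bS)$ onto the set of pairs $(\overline F,\pi)$ in which $\overline F\in\F_{n-1}(\obS)$ for some $\obS\prec\bS$ and $\pi$ is an overlay for $\obS\prec\bS$. Moreover
\begin{equation}\label{eq:key}
\quinv(F)=\quinv(\overline F)+c(\bS,\obS)+|\pi|.
\end{equation}
\end{proposition}

The blocks are treated independently, so bijectivity can be checked for one block. We do this in the next two subsections, then compute the weights.

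\subsection{Splicing is reversible} Fix a shape $\bs$. Define $\F^{[i]}$ as we defined $\F_n(\bs)$, with one change: under rows $i,i+1,\dots$ we use the straight floor, in which the letters $n$ have been moved to the right of the small letters. For large $i$ we have $\F^{[i]}=\F_n(\bs)$.

Stage $i$ of Definition~\ref{def:dsplice} maps $\F^{[i+1]}$ to $\F^{[i]}$ and does not touch the rows below row $i$. Once those rows are fixed, we may perform the stage by one fixed sequence of elementary splices. By Lemma~\ref{lem:splice} the stage is a bijection.

So the splicing step is a bijection $\F_n(\bs)\to\F^{[1]}$. It preserves the multiset of entries and the value of $\quinv(w,y)$ in every row.

\subsection{Deletion is reversible} Let $\bar\bs\prec\bs$, let $\overline F\in\F_{n-1}(\bar\bs)$, and let $\pi$ be an overlay. We rebuild each row $i$ of a preimage.

Keep the first $\bar\nu_{i+1}$ entries of row $i$ of $\overline F$ as zone $A$. They include all $\bar b_i$ holes. By \eqref{eq:ids}, exactly $f_i+g_i$ letters remain. Shuffle the first $f_i$ of them with $\beta_i$ large entries, as prescribed by $\pi_2$, to form zone $B$. Shuffle the other $g_i$ with $e_i$ letters $n$, as prescribed by $\pi_1$, to form zone $C$. Zones $A$ and $B$ now have $\bar b_i+\beta_i=b_i+\alpha_i$ places for large entries. Fill them with $b_i$ holes and $\alpha_i$ letters $n$, as prescribed by $\pi_3$.

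The rebuilt row has $\bar\nu_i+\alpha_i+e_i=\nu_i$ letters and $b_i$ holes. The rebuilt row $i+1$ has $\nu_{i+1}-\bar\nu_{i+1}=f_i+\beta_i$ letters $n$. So zones $A$, $B$, $C$ of row $i$ lie over the small letters, the letters $n$ and the symbols $\infty$ of the straight floor. No hole lies over $\infty$, and row $i$ has $\bar d_i+\beta_i=d_i$ non-descents.

We have thus constructed an element of $\F^{[1]}$ that deletes to $(\overline F,\pi)$. Every step was forced, so it is the only one. This proves the first assertion of Proposition~\ref{prop:key}.

\subsection{The weight of one row} Let $w$ be a row over its straight floor $y$, and let $\bar w,\bar y$ be the result of the deletion. We omit the row index. For $p<p'$ we compare the term $Q(w_p,w_{p'},y_p)$ with the corresponding term of $\quinv(\bar w,\bar y)$. The latter is taken to be $0$ if either position has been removed.

\medskip\noindent
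{\bf Case 1:} $w_{p'}$ is small, and either $w_p$ is small or $p\in A$. Both positions survive. Replacing $w_p=n$ by $*$, or $y_p=n$ by $\infty$, changes none of the three comparisons in \eqref{eq:Q}. So the term is unchanged.

\medskip\noindent
{\bf Case 2:} $w_{p'}$ is small, $w_p$ is large and $p\notin A$. Position $p$ is removed. The term is $1$ if $p\in B$ and $0$ if $p\in C$. Pairs within $B$ contribute $|\pi_2|$, and pairs with $p\in B$ and $p'\in C$ contribute $\beta g$.

\medskip\noindent
{\bf Case 3:} $w_{p'}$ is large and $w_p$ is small. If $p\in A$, the term is $\one(w_p\geq y_p)$. It is unchanged when $p'\in A$ and is lost otherwise. Zone $A$ has $\bar u$ non-descents with a small letter on top, and $\beta+e$ positions are removed, so the loss is $(\beta+e)\bar u$. If $p\in B$, the term is $0$. If $p\in C$, the term is $1$, and these pairs contribute $|\pi_1|$.

\medskip\noindent
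{\bf Case 4:} both entries are large. The term is $1$ exactly when $w_p=n$ and $w_{p'}=*$. The corresponding term after the deletion is always $0$. Holes occur only in zones $A$ and $B$, so these pairs contribute $|\pi_3|$.

\medskip\noindent
Adding the four cases gives
\begin{equation}\label{eq:row}
\quinv(w,y)=\quinv(\bar w,\bar y)+(\beta+e)\bar u+\beta g+|\pi_1|+|\pi_2|+|\pi_3| .
\end{equation}

\subsection{The cross term} We apply \eqref{eq:R} to $F$ and to $\overline F$, whose rows have the same small letters. Fix $j<j'$ and a row index $i$, and let $z$ be a letter in row $i$ of $F^{(j')}$.

If $z=n$, its contribution to \eqref{eq:cross} is $(\bar\nu_i-\nu_{i+1}+d_i)^{(j)}$, which equals $(\bar u_i+g_i)^{(j)}$ by \eqref{eq:ids}. There are $(\nu_i-\bar\nu_i)^{(j')}$ such letters, and all of them disappear. If $z$ is small, its contribution drops by $(d_i-\bar d_i)^{(j)}=\beta_i^{(j)}$, and there are $\bar\nu_i^{(j')}$ such letters.

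So the cross term drops by the second line of \eqref{eq:c}. Summing \eqref{eq:row} over all rows and blocks supplies the first line and $|\pi|$. This proves \eqref{eq:key}. \qed

\section{Completing the proofs}\label{sec:proofs}
\subsection{Parts 1 and 2 of Theorem~\ref{thm:main}} For $n=0$, both $\F_0(\bS)$ and $\POP_0(\bS)$ are empty unless $\bS=0$, and then each has one element. For $n\geq1$, define $\psi(F)$ by appending to $\psi(\dsplice(F))$ the step $\obS\prec\bS$ with the overlay $\pi(F)$.

By Proposition~\ref{prop:key} and induction, $\psi$ is a bijection and $\quinv(F)=c(T)+|\Lambda|$. Diagram (B) commutes by construction. In each row, $\dsplice$ removes the letters $n$ and keeps the multiset of the other letters. Hence the entry $\nu_i^{(j)}$ of $\bS^k$ is the number of letters $\leq k$ in row $i$ of $F^{(j)}$. This gives diagram (A), and also $x^F=x^T$.

\subsection{Part 3 of Theorem~\ref{thm:main}} Let $F$ be an ordinary filling. Since $Q(w,w,y)=0$, the sum $\quinv(F)+\refinv(F)$ is the sum of $R(w,y;z)$ over all rows $w$ and all letters $z$ of $w$. By \eqref{eq:R} this depends only on $T$. So does $|\Lambda|+|\Lambda^c|$, which is the total area of the boxes. Together with part 1, this proves the formula for refinv.

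Now let $d=0$. At every step $\alpha_i=\beta_i=\bar u_i=0$, so $c(T)=0$. At step $k$, row $i$ has $e_i$ letters $k$, and for each of them $R=g_i$ by \eqref{eq:R} and \eqref{eq:ids}. Hence $\quinv(F)+\refinv(F)$ is exactly the total area of the boxes, and $c^*(T)=0$.

We recall the operation $\dsplice$ of \cite[\S5]{BRV}. One first deletes the letters $n$. Then, as long as some column $\sigma$ is shorter than its right neighbour $\tau$, one exchanges their entries in rows $m,m+1,\dots$. Here $m$ is the largest index, at most one more than the length of $\sigma$, with $\sigma_{m-1}<\tau_m$, where $\sigma_0=0$. The order of these moves is immaterial \cite[Proposition 1]{BRV}.

In a column strict filling, the letters $n$ of row $i+1$ lie in columns of length $i+1$. So our stage $i$ affects only those columns. Consider one of its splices. The two columns are $(\sigma_1,\dots,\sigma_i,n)$ and $(\tau_1,\dots,\tau_{i+1})$, with $\tau_{i+1}<n$; put $\sigma_{i+1}=n$. Suppose that the splice reaches row $k$ and that $\tau_{k+1}<\sigma_{k+1}$, as holds for $k=i$. Then $\tau_k\notin I$, and $\sigma_k\in I$ exactly when $\sigma_k\geq\tau_{k+1}$. In that event $\tau_k<\sigma_k$, so the same reasoning applies in row $k-1$. Our splice therefore exchanges precisely the rows from $m$ on, and the two operations $\dsplice$ agree.

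Zone $C$ of row $i$ consists of the columns of length $i$, which stages $i,i+1,\dots$ do not affect. So $\pi_1$ lists, for each $n$ in row $i$ of $F$, the number of smaller entries to its left that end their column. This is the overlay that $\psi_{\quinv}$ attaches to the letter $n$ \cite[\S7]{BRV}. Since $\psi_{\quinv}$ also makes diagram (B) commute \cite[Theorem 2]{BRV}, induction on $n$ gives $\psi=\psi_{\quinv}$. The same theorem then gives $\bcomp\circ\,\psi=\psi_{\inv}$. \qed

\subsection{Proof of Theorem~\ref{thm:mac}} For either $v$, the map $F\mapsto F_v$ is a bijection from $\F(\lambda)$ onto the union of the sets $\F_n(\bS)$ with $\bS\in\mathcal S_v(\lambda)$. By Theorem~\ref{thm:main}, it remains to show that $\quinv(F_v)=v(F)$ and $\maj_v(\bS)=\maj(F)$. For $v=\quinv$, these follow from the definitions and \eqref{eq:maj}.

Let $v=\inv$. Write $k^\circ=n+1-k$ for a letter $k$, and $0^\circ=\infty$. Then $Q(w,z,y)=Q(y^\circ,z^\circ,w^\circ)$. In $F_{\inv}$ the entry $F(i,p)^\circ$ lies over $F(i-1,p)^\circ$. So the terms of $\inv(F)$ match those terms of $\quinv(F_{\inv})$ that involve no hole.

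A row of holes contributes nothing. Indeed $Q(*,*,y)=0$, the blocks to its right have no letters in that row, and holes do not occur as $z$ in \eqref{eq:cross}. Hence $\quinv(F_{\inv})=\inv(F)$.

Finally, a non-descent in row $i$ of the $j$th rectangle of $F$ becomes a non-descent, with a letter on top, in row $i'=h_1-i$ of block $j$. Its weight in \eqref{eq:maj} is $h_j-i=i'-o_j$. \qed

\subsection{Proof of Proposition~\ref{prop:sym}} We use LLT polynomials \cite{LLT} in the form of \cite[\S3]{HHL}. They count semistandard fillings of a tuple of skew diagrams by inversions, and they are symmetric. An inversion is a pair of cells in which the first has the larger entry, and either has the same content as the second and lies in an earlier diagram, or has content larger by one and lies in a later diagram.

Fix the positions of the holes and of the non-descents in all rows. Join each position that holds a letter to the letter it lies over, if there is one. This divides the positions holding letters into vertical strings. Order the strings first by block. Within a block, strings that end in a lower row come first, and strings that end in the same row keep their order in that row. By induction from the bottom, the letters of each row appear in this order. It follows that, for a letter $w_{p'}$ and a letter $y_p$ of its floor, $p<p'$ exactly when the string of $y_p$ precedes that of $w_{p'}$.

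Expand each term of $\quinv(F)$ by \eqref{eq:Q}. The values $\one(w_p<y_p)$ are now constants, and so are all comparisons with $*$ or $\infty$. Up to a constant, $\quinv(F)$ therefore counts two kinds of pairs of letters:
\begin{itemize}
\item pairs in the same row, with the larger letter in the later string;
\item pairs in consecutive rows, with the larger letter in the lower row and in the earlier string.
\end{itemize}
The fillings of a string with prescribed non-descents are the semistandard fillings of a ribbon whose contents are the row indices. List these ribbons in reverse order. The two kinds of pairs are then exactly the inversions. Summing over the positions of holes and non-descents proves the proposition. \qed

\section{Limits of the extension}\label{sec:limits}
The most literal extension of \cite[Theorem 2]{BRV} would branch to fillings of partition shape, and would send inv and quinv to one model by bijections that differ by box complementation. Neither is possible.

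\subsection{} The first feature would express each coefficient of a power of $x_n$ in $\Ht_\lambda(X_n;q,t)$ as a combination of the $\Ht_\mu(X_{n-1};q,t)$ with Laurent polynomial coefficients. This already fails for three cells, so some enlargement of the class of shapes is necessary.

\begin{proposition}
For $n\geq3$, the coefficient of $x_n$ in $\Ht_{(2,1)}(X_n;q,t)$ is not a $\mathbb Z[q^{\pm1},t^{\pm1}]$-linear combination of $\Ht_{(2)}(X_{n-1};q,t)$ and $\Ht_{(1,1)}(X_{n-1};q,t)$.
\end{proposition}
\begin{proof}
We have $\Ht_{(2,1)}=s_3+(q+t)s_{21}+qt\,s_{111}$. So the coefficient in question is $(1+q+t)s_2+(q+t+qt)s_{11}$, in $n-1\geq2$ variables. At $t=q$, both $\Ht_{(2)}$ and $\Ht_{(1,1)}$ become $s_2+qs_{11}$. A combination as in the statement would force $2q+q^2=q(1+2q)$, which is false.
\end{proof}

\subsection{} For the second feature, suppose that bijections $\psi_{\inv}$ and $\psi_{\quinv}$ from $\F(\lambda)$ to a common set carried inv and quinv to the same weight. Suppose also that they differed by an involution fixing the pattern, and that the pattern determined maj and the row contents. Then $\psi_{\inv}^{-1}\psi_{\quinv}$ would be an involution exchanging inv and quinv while preserving maj and the row contents. Jin and Lin show by example that $(\inv,\quinv,\maj)$ and $(\quinv,\inv,\maj)$ need not be equidistributed on the fillings with given row contents \cite[discussion following Theorem 1.1]{JL1}. So no such pair of bijections exists in general. This is why part 3 of Theorem~\ref{thm:main} uses refinv.

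A weaker question is not settled here. In Theorem~\ref{thm:mac} the two statistics start from different multishapes, and for inv the branching removes the smallest letter of $F$. We do not know a natural bijection between the two resulting sets of overlaid patterns.

\end{document}
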